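\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition*}{Definition}

\def\F{\mathbb{F}}
\def\R{\mathbb{R}}

\begin{document}
\title{Three-variable expanding polynomials by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Pham, Vinh, and De Zeeuw: if a quadratic polynomial $f\in\F[x,y,z]$ involves all three variables and cannot be written as $g(h(x)+k(y)+l(z))$, then it takes $\gg\min\{N^{3/2},p\}$ values on any product of three $N$-element sets, where $p$ is the characteristic of the field $\F$.

The proof rests on two dimension counts and gives explicit constants. It adapts an auxiliary polynomial of Lewko, but uses no incidence theorem, no form of B\'ezout's theorem, and no factorization into irreducibles.
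\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $\F$ is a field and $p$ is its characteristic, except that we put $p=\infty$ in characteristic zero.
The sets $A,B,C$ and $P$ are always finite and non-empty.
The notations $X\gg Y$ and $Y\ll X$ mean that $X\geq cY$ for a constant $c>0$.

This note concerns polynomials that map every product set to a set much larger than its factors. We take the terminology from \cite{PVZ}.

\begin{definition*}
Call $f\in\F[x_1,\ldots,x_k]$ an \emph{expander} if, for some exponents $\alpha>1$ and $\beta>0$, it takes $\gg N^\alpha$ values on every product of $k$ sets of common size $N\ll p^\beta$.
\end{definition*}

Over $\R$, the classification of expanders began with Elekes and R\'onyai \cite{ER}.
Over a general field, the exponents $\alpha=3/2$ and $\beta=2/3$ were obtained for $xy+z$ by Roche-Newton, Rudnev, and Shkredov \cite{RRS}, and for $x(y+z)$ by Aksoy Yazici et al.\ \cite{AMRS}.
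Pham, Vinh, and De Zeeuw \cite[Theorem 1.1]{PVZ} then settled all quadratic polynomials in three variables.
We prove their theorem in the following explicit form.

\begin{theorem}\label{thm:main}
Suppose that the quadratic polynomial $f\in\F[x,y,z]$ depends on all three variables and cannot be written as $g(h(x)+k(y)+l(z))$ with univariate polynomials $g,h,k,l$.
Then any sets $A,B,C\subset\F$ of size $N$ satisfy
\[|f(A\times B\times C)|\geq\min\left\{\frac{N^{3/2}}{16},\frac p2\right\}.\]
\end{theorem}

The proof in \cite{PVZ} bounds the number of solutions of $f(x,y,z)=f(x',y',z')$ using Rudnev's point-plane theorem \cite{R,Z}, which depends on the ruled-surface arguments of Guth and Katz \cite{GK}.
A shorter route opened in 2026, when Lewko \cite{L} and, independently, Miao and Xie \cite{MX} extended the Szemer\'edi--Trotter theorem to positive characteristic.
From that theorem one gets expansion bounds by the method of Elekes \cite{E}, as is done in \cite[Section 3]{PVZ} for $(x-y)^2+z$ over $\R$.
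The proofs in \cite{L,MX}, which are compared by Yu \cite{Y}, both construct a polynomial in three variables, make it squarefree, separate the irreducible factors that it shares with a derivative, and apply a B\'ezout-type bound to the rest.
There is also a recent two-page proof of the incidence theorem \cite{TP}, whose full text we have not been able to consult.

Our observation is that for Theorem \ref{thm:main} the factorization and the B\'ezout bound can both be dropped.
The theorem reduces to a statement about a planar set $P$ with small projections in many directions.
We construct a two-variable polynomial $S$ of low degree, many of whose derivatives vanish on $P$. This step is Lewko's construction, rewritten without the third variable, and the use of a generic direction is also his.
The new step comes next.
Any two of the projections supply, for each $q\in P$, an explicit polynomial $E_q$ of low degree that vanishes at all points of $P$ except $q$.
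The products of the $E_q$ with the derivatives of $S$ turn out to be linearly independent, and counting them bounds $|P|$.
The whole argument is in Section \ref{sec:proof}, and it quotes no result from the literature.

\paragraph{Consequences.}
The same argument gives the bound of \cite[Theorem 1.4]{PVZ} on distinct distances, with a constant independent of the dimension.
Write $\Delta(A^d)$ for the set of values of $\sum_{i=1}^d(x_i-y_i)^2$ with all $x_i,y_i\in A$.

\begin{theorem}\label{thm:distances}
Every $A\subset\F$ and $d\geq1$ satisfy
\[|\Delta(A^d)|\geq\min\left\{\frac{1}{100}|A|^{2-\frac1{2^{d-1}}},\frac p2\right\}.\]
\end{theorem}

The bounds on $|A+A^2|$ and $\max\{|A+A|,|A^2+A^2|\}$ in \cite{PVZ} use an incidence count rather than the statement of Theorem \ref{thm:main}, and we do not reprove them.

\section{Three-variable quadratic expanders}\label{sec:proof}

We need two lemmas.
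The first takes the place of the incidence theorem. Up to the constants it is a consequence of \cite[Theorem 1]{L}, so its interest lies in the direct proof.

\begin{lemma}\label{lem:projections}
Let $M,N$ be positive integers with $N\geq2$ and $2M\leq p$.
Suppose that, in each of $N$ distinct directions, the set $P\subset\F^2$ can be covered by $M$ parallel lines.
Then
\[|P|\leq\frac{64M^2}{N}+2M.\]
\end{lemma}

\begin{proof}
Adjoin an indeterminate $\theta$ to $\F$ and apply the shear $(u,v)\mapsto(u+\theta v,v)$, which makes every non-zero vector of the original plane non-vertical.
We may thus assume that the points of $P$ have distinct first coordinates, and that the directions are given by a set $\Lambda\subset\F$ of $N$ slopes.
For $a\in\Lambda$ put
\[G_a=\prod_t(v-au-t),\]
where $t$ runs over the distinct values of $v-au$ on $P$.
Then $G_a$ has degree at most $M$, vanishes on $P$, and satisfies $(\partial_u+a\partial_v)G_a=0$.
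Let $V_D\subset\F[u,v]$ be the space of polynomials of degree less than $D$ in each variable, so that $\dim V_D=D^2$.

\medskip
\noindent\emph{First count.}
For unknown polynomials $H_a\in V_M$, consider the sums
\[S_j=\sum_{a\in\Lambda}a^jG_aH_a\in V_{2M}\qquad(j\geq0),\]
where $0^0=1$.
Let $n$ be the largest integer with $4n<N$.
The system $S_0=\cdots=S_{n-1}=0$ consists of $4nM^2$ homogeneous linear equations in $NM^2$ unknowns, so we can fix a solution in which some $H_a$ is non-zero.
Since a Vandermonde matrix is invertible, some $S_j$ is then non-zero.
After increasing $n$ if necessary, we therefore have
\[S_0=\cdots=S_{n-1}=0,\qquad S:=S_n\neq0,\qquad n+1\geq N/4.\]
For $0\leq m\leq n$, the binomial theorem gives
\begin{align*}
\partial_v^mS=\sum_{i=0}^m\binom mi\partial_u^i\partial_v^{m-i}S_{n-i}
&=\sum_{a\in\Lambda}a^{n-m}(\partial_u+a\partial_v)^m(G_aH_a)\\
&=\sum_{a\in\Lambda}a^{n-m}G_a\cdot(\partial_u+a\partial_v)^mH_a.
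\end{align*}
Hence $S,\partial_vS,\ldots,\partial_v^nS$ all vanish on $P$.

\medskip
\noindent\emph{Second count.}
As $\deg_uS<2M$, there are fewer than $2M$ points $(u_0,v_0)\in P$ for which $S(u_0,v)$ is the zero polynomial.
Let $P'$ consist of the other points.
For $q\in P'$, let $m_q$ be the least $m$ with $\partial_v^mS(q)\neq0$.
It exists by Taylor's formula, which is valid because $\deg_vS<2M\leq p$, and we have just seen that $m_q>n$.

Fix two distinct slopes $a,b\in\Lambda$, and obtain $E_q$ from $G_aG_b$ by deleting the two linear factors that vanish at $q$.
A point is determined by its values of $v-au$ and $v-bu$, so $E_q$ vanishes on $P\setminus\{q\}$, while $E_q(q)\neq0$.
We claim that the polynomials
\[E_q\cdot\partial_v^jS\in V_{4M}\qquad(q\in P',\ 0\leq j\leq n)\]
are linearly independent.
A non-trivial relation among them can be written as
\[R_0S+R_1\partial_vS+\cdots+R_s\partial_v^sS=0\qquad(s\leq n),\]
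where each $R_j$ is a linear combination of the $E_q$, and some $E_q$ has a non-zero coefficient in $R_s$.
For this $q$ we have $R_s(q)\neq0$.
Apply $\partial_v^{m_q-s}$ to the relation and evaluate at $q$.
Since $\partial_v^mS(q)=0$ for all $m<m_q$, the product rule leaves only
\[R_s(q)\cdot\partial_v^{m_q}S(q)=0.\]
Both factors are non-zero, and this contradiction proves the claim.
It follows that $(n+1)|P'|\leq\dim V_{4M}=16M^2$, so $|P'|\leq64M^2/N$.
\end{proof}

The characteristic was used only in Taylor's formula.
Some restriction of this kind is needed, as one sees from $P=\F_p^2$ and $M=N=p$.

The second lemma extracts a large planar set from $f$.
Its two-to-one count is modelled on \cite[Lemma 2.3]{PVZ}, and a closely related condition, the algebraic independence of $L$ and $Q$, was analysed by Arala and Chow \cite{AC}.
Arguing with translations lets us treat all $f$ together, without normalizing any coefficients.

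\begin{lemma}\label{lem:algebra}
Let $f,A,B,C$ be as in Theorem \ref{thm:main}.
After permuting the variables, and the sets along with them, we can write
\[f=cx^2+xL(y,z)+Q(y,z)\]
with $c\in\F$, in such a way that the pair $(L,Q)$ takes at least $N(N-1)/2$ values on $B\times C$.
\end{lemma}

\begin{proof}
Since $f$ is not a sum of univariate polynomials, it has a mixed term, which we may take to be $xy$.
Define $c,L,Q$ by expanding $f$ in powers of $x$.
Then $L$ has degree one and involves $y$, so $L$ and $z$ are affine coordinates on the $(y,z)$-plane.
In these coordinates
\[Q=\alpha z^2+(\beta L+\gamma)z+r(L)\]
for some $\alpha,\beta,\gamma\in\F$ and some polynomial $r$.

Suppose that $\alpha,\beta,\gamma$ are not all zero.
Then, for all fixed values of $L$ with at most one exception, $Q$ is a polynomial in $z$ of degree one or two.
At most $N$ points of $B\times C$ give the exceptional value, and on the remaining points the map $(L,Q)$ is at most two-to-one, as required.

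Otherwise $f$ is a polynomial in $x$ and $L$, so for some $\lambda\in\F$ we have the polynomial identity
\[f(x,y+\lambda t,z+t)=f(x,y,z).\]
In that case we repeat the argument with $x$ and $y$ interchanged.
If it fails again, then also $f(x+\mu t,y,z+t)=f(x,y,z)$ for some $\mu\in\F$.
Both $\lambda$ and $\mu$ are non-zero, because $f$ depends on $z$.
The two identities now give
\[f(x,y,z)=f(x,0,z-y/\lambda)=f(0,0,z-y/\lambda-x/\mu),\]
which is of the excluded form.
\end{proof}

The theorem follows by feeding the second lemma into the first.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $M=|f(A\times B\times C)|$, and suppose that $M<N^{3/2}/16$ and $M<p/2$.
As $M\geq1$, this implies $N>4$.
Write $f$ as in Lemma \ref{lem:algebra}, and let
\[P=\{(L(y,z),Q(y,z)):(y,z)\in B\times C\}.\]
For each $a\in A$, the values of $au+v$ on $P$ are the numbers $f(a,y,z)-ca^2$, and there are at most $M$ of these.
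So $P$ is covered by at most $M$ lines of slope $-a$, and Lemma \ref{lem:projections} gives
\[\frac{N(N-1)}2\leq|P|\leq\frac{64M^2}N+2M<\frac{N^2}4+\frac{N^2}8.\]
This forces $N<4$, a contradiction.
\end{proof}

\section{Consequences of Lemma \ref{lem:projections}}\label{sec:conseqs}

For Theorem \ref{thm:distances} we need sets of different sizes.
The following is \cite[Corollary 3.1]{PVZ}, without the assumption $|A|\leq|C|$ made there.

\begin{corollary}\label{cor:unbalanced}
If $g\in\F[x,y]$ is quadratic and its coefficient of $xy$ is non-zero, then all $A,C\subset\F$ satisfy
\[|g(A\times A)+C|\geq\min\left\{\frac{|A||C|^{1/2}}{10},\frac p2\right\}.\]
\end{corollary}

\begin{proof}
Let $M$ be the left side. Since $M\geq|C|$, we may assume $|A|\geq2$, and we may also assume $M<p/2$.
Write $g=cx^2+xL(y)+Q(y)$.
As $L$ has degree one, the set
\[P=\{(L(y),Q(y)+z):(y,z)\in A\times C\}\]
has $|A||C|$ points.
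For each $a\in A$ it is covered by at most $M$ lines of slope $-a$, so Lemma \ref{lem:projections} gives $|A||C|\leq64M^2/|A|+2M$.
If $M<|A||C|^{1/2}/10$, then the right side is less than $0.84|A||C|$, which is impossible.
\end{proof}

We finish with the induction used in \cite{PVZ}, where it is credited to Hieu and Vinh.

\begin{proof}[Proof of Theorem \ref{thm:distances}]
The statement is trivial if $p=2$, so assume $p>2$. Then Corollary \ref{cor:unbalanced} applies to $g=(x-y)^2$.
For $d=1$ we have $|\Delta(A)|\geq|A|/2$.
For the inductive step, note that $\Delta(A^{d+1})=g(A\times A)+\Delta(A^d)$ contains $\Delta(A^d)$, so we are done if $|\Delta(A^d)|\geq p/2$.
Otherwise $|\Delta(A^d)|\geq|A|^{2-1/2^{d-1}}/100$, and the corollary with $C=\Delta(A^d)$ yields
\[|\Delta(A^{d+1})|\geq\min\left\{\frac{|A|}{10}\cdot\frac{|A|^{1-\frac1{2^d}}}{10},\frac p2\right\}
=\min\left\{\frac1{100}|A|^{2-\frac1{2^d}},\frac p2\right\}.\qedhere\]
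\end{proof}

\end{document}
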